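\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eqv}[1]{\overset{#1}{\sim}}
\newcommand{\gro}[3]{\langle #1,#2\rangle_{#3}}

\title[Fixed points in free Burnside groups]{Fixed points of automorphisms permuting the generators of free Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Problem 17.70 of the Kourovka Notebook, due to V.\,D.~Mazurov, asks whether a cyclic permutation of the free generators of an infinite free Burnside group must fix a nontrivial element. We prove that, for every $m\ge2$ and every odd $n\ge665$, this automorphism of $B(m,n)$ has a nontrivial fixed point if and only if $m$ is a power of $2$. The same criterion holds for all multiples $n$ of $128$ above an absolute constant. No primality or coprimality is assumed. We also decide the question for every group of permutations of the generators. For large $n$ we show that an automorphism of odd order of the free group acquires no new fixed points in $B(m,n)$.
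\end{abstract}

\maketitle

\section{Introduction}

Problem 17.70 of the Kourovka Notebook \cite{KN}, due to V.\,D.~Mazurov, concerns the automorphism
$$\gamma_m\colon x_1\mapsto x_2\mapsto\cdots\mapsto x_m\mapsto x_1$$
of an infinite free Burnside group $B(m,n)$ with free generators $x_1,\dots,x_m$, where $m$ and $n$ are primes. It asks whether $\gamma_m$ fixes a nontrivial element. An automorphism that fixes only the identity is called \emph{regular}.

For $m=2$ and odd $n$, a fixed point was found by V.\,S.~Atabekyan and H.\,T.~Aslanyan \cite{AtAs}. Atabekyan \cite{At1} recently proved that $\gamma_m$ is regular if $m\ge3$ is odd and $n$ is a prime exceeding a bound that depends on $m$. A uniform bound is implicit in his next paper \cite{At2}. It is shown there that, for distinct primes $p\ge3$ and $q>10^{10}$, the element $a$ acts regularly on the normal closure of $b$ in S.\,V.~Ivanov's strictly Burnside $q$-product \cite{Is} of cyclic groups $\langle a\rangle$ and $\langle b\rangle$ of orders $p$ and $q$. This normal closure is the free product of $p$ conjugates of $\langle b\rangle$ modulo all $q$th powers. It is therefore $B(p,q)$, and $a$ acts on it as $\gamma_p$. The same reasoning applies to odd periods above $10^{10}$ that are coprime to $p$, but it needs both the oddness and the coprimality.

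We lower the bound on odd periods to $665$, remove the coprimality condition, include even periods, and settle every rank $m$.

\begin{thm}\label{main}
There is an absolute constant $n_0$ with the following property. Let $m\ge2$, and suppose that either
\begin{enumerate}
\item $n$ is odd and $n\ge665$, or
\item $n$ is divisible by $128$ and $n\ge n_0$.
\end{enumerate}
Then the automorphism $\gamma_m$ of $B(m,n)$ has a nontrivial fixed point if and only if $m$ is a power of $2$.
\end{thm}

In particular, Mazurov's question has a negative answer for every odd prime $m$ and every prime $n>665$, including $m=n$.

Here $B(m,n)=F_m/F_m^n$, where $F_m$ is the free group on $x_1,\dots,x_m$ and $F_m^n$ is generated by all $n$th powers. The restrictions in Theorem~\ref{main} are those of the two descriptions of $B(m,n)$ that we use: S.\,I.~Adian's \cite{A} for odd periods and R.~Coulon's \cite{C18} for even periods. Infiniteness for large even periods was first proved by Ivanov \cite{Iv} and I.\,G.~Lysenok \cite{Ly}. There are further periods for which $B(m,n)$ is known to be infinite and which we do not reach; see Remark~\ref{limits}.

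For a group $Q$ acting on a group $G$, let $\Fix_G(Q)$ denote the subgroup of fixed points. In $F_m$, a permutation of the generators fixes only the words in the generators that it fixes. The next theorem, from which Theorem~\ref{main} is derived, shows that permutations of odd order behave in the same way in $B(m,n)$.

\begin{thm}\label{perm}
Let $m$ and $n$ be as in Theorem~\ref{main}, and let $Q$ be a group of permutations of the free generators of $B=B(m,n)$. Let $Q_0$ be the subgroup generated by the elements of odd order in $Q$, and let $S$ be the set of free generators fixed by $Q_0$. Then
\begin{enumerate}
\item $\Fix_B(Q_0)=\langle S\rangle\cong B(|S|,n)$;
\item $\Fix_B(Q)\ne\{1\}$ if and only if $S$ is nonempty.
\end{enumerate}
\end{thm}

By a theorem of J.\,L.~Dyer and G.\,P.~Scott \cite{DS}, the fixed subgroup of any finite group of automorphisms of $F_m$ is a free factor. For large periods we obtain the following counterpart, which is not limited to permutations of a basis.

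\begin{thm}\label{lift}
Let $m\ge2$, and let $n\ge n_0$ be odd or divisible by $128$. Let $Q$ be a finite subgroup of $\Aut(F_m)$ generated by elements of odd order. Then the natural map
$$\Fix_{F_m}(Q)\to\Fix_{B(m,n)}(Q)$$
is surjective, and $\Fix_{B(m,n)}(Q)\cong B(r,n)$, where $r$ is the rank of $\Fix_{F_m}(Q)$.
\end{thm}

Unlike \cite{At1,At2}, we do not embed $B(m,n)$ in an auxiliary periodic group. We let the automorphism act on the existing constructions of $B(m,n)$, and use the fact that an element of odd order cannot interchange two things: the two sides of a relator in Adian's construction, or the two ends of its axis in Coulon's.

Section~\ref{s2} states the facts from \cite{A} that we need, and Section~\ref{s3} applies them to odd periods $n\ge665$. Section~\ref{s4} recalls the groups that approximate $B(m,n)$ in \cite{C14,C18}, and Section~\ref{s5} lifts fixed points through them. These two sections do not depend on \cite{A}, so large odd periods receive two independent proofs. Section~\ref{s6} constructs fixed points of $2$-groups. Theorems~\ref{lift}, \ref{perm} and~\ref{main} are proved in Sections~\ref{s7}, \ref{s8} and~\ref{s9}.

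\section{Reduced words and reversals}\label{s2}

In this section and the next, $m\ge2$ and $n\ge665$ is odd. Words are taken in the alphabet $\{x_1^{\pm1},\dots,x_m^{\pm1}\}$, and $U\equiv W$ means that $U$ and $W$ coincide letter by letter.

The notions of the Novikov--Adian theory are defined in \cite[Ch.~I, \S4]{A} by simultaneous induction on a rank $\alpha$. We need the following ones. The descriptions in parentheses are for orientation only.

\begin{enumerate}
\item[(a)] The sets $\mathcal R_\alpha$ of \emph{reduced words of rank $\alpha$}. The set $\mathcal R_0$ consists of the freely reduced words. For $\alpha\ge1$ there is also a set $\mathcal P_\alpha$ with $\mathcal R_\alpha\subseteq\mathcal P_\alpha\subseteq\mathcal R_{\alpha-1}$.

\item[(b)] For $\alpha\ge1$ and $W\in\mathcal P_\alpha$, the finite set $\Ker(\alpha,W)$ of \emph{kernels of rank $\alpha$}. These are certain occurrences of subwords in $W$ (periodic up to changes of lower rank), and they are linearly ordered from left to right. Two kernels, of one word or of different words, may be \emph{related} (they then have the same period, read in the same direction). Every kernel is related to itself.

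\item[(c)] The \emph{real reversals of rank $\alpha$}. These are transitions $U\to W$ between words of $\mathcal P_\alpha$. Each of them reverses one kernel of $U$ (a part of a relator $A^n$ is replaced by the inverse of the complementary part), and it determines a map $f_\alpha(\,\cdot\,;U,W)$ from $\Ker(\alpha,U)$ to $\Ker(\alpha,W)$. Composing these maps, one follows a kernel along a sequence of real reversals and can count how many times it is reversed. A sequence is \emph{simple} if no kernel is reversed more than once.

\item[(d)] The \emph{equivalence in rank $\alpha$} on $\mathcal R_\alpha$. In rank $0$ it is $\equiv$. For $\alpha\ge1$, one has $U\eqv{\alpha}W$ if either $U\eqv{\alpha-1}W$ or a sequence of real reversals of rank $\alpha$ leads from $U$ to $W$.
\end{enumerate}

Put $\mathcal A=\bigcap_{\alpha\ge0}\mathcal R_\alpha$. The next three lemmas are quoted from \cite{A}.

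\begin{lem}[{cf. \cite[Ch.~VI, 2.4, 2.8, 2.9]{A}}]\label{rep}
Every element of $B(m,n)$ is represented by a word from $\mathcal A$. Two words $U,W\in\mathcal A$ represent the same element if and only if $U\eqv{\alpha}W$ for some $\alpha$.
\end{lem}

\begin{lem}[{cf. \cite[Ch.~III, 1.5; Ch.~IV, \S\S1--2, in particular 2.4]{A}}]\label{kernels}
Suppose that a sequence of real reversals of rank $\alpha$ leads from $U$ to $W$. Then:
\begin{enumerate}
\item $f_\alpha(\,\cdot\,;U,W)$ is a bijection of $\Ker(\alpha,U)$ onto $\Ker(\alpha,W)$ that preserves the order from left to right;
\item a kernel $V$ of $U$ that is reversed an odd number of times is not related to $f_\alpha(V;U,W)$.
\end{enumerate}
\end{lem}

\begin{lem}[{cf. \cite[Ch.~IV, 2.6]{A}}]\label{simple}
If $\alpha\ge1$ and $U\eqv{\alpha}W$, then either $U\eqv{\alpha-1}W$, or a nonempty simple sequence of real reversals of rank $\alpha$ leads from $U$ to $W$.
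\end{lem}

By Lemma~\ref{kernels}(1), all words in a sequence of real reversals have the same number of kernels, and the $j$th kernel from the left always goes to the $j$th kernel from the left. We may therefore speak of \emph{the $j$th kernel} of the sequence.

A permutation $\varphi$ of $x_1,\dots,x_m$ acts on words letter by letter, with $\varphi(x_j^{-1})=\varphi(x_j)^{-1}$. It sends an occurrence in $W$ to the occurrence in the same position in $\varphi(W)$.

\begin{lem}\label{sym}
Every permutation $\varphi$ of $x_1,\dots,x_m$ preserves the sets $\mathcal R_\alpha$, $\mathcal P_\alpha$ and $\mathcal A$. If $U\to W$ is a real reversal of rank $\alpha$ of the $j$th kernel, then so is $\varphi(U)\to\varphi(W)$.
\end{lem}
\begin{proof}
The definitions in \cite[Ch.~I, \S4]{A} neither single out a letter nor use an ordering of the alphabet. By induction on the rank, every notion defined there is therefore preserved when the generators are renamed. Since $\varphi$ does not change positions, it sends the $j$th kernel of $U$ to the $j$th kernel of $\varphi(U)$.
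\end{proof}

\section{Reduced words representing fixed points}\label{s3}

The idea of examining closed sequences of reversals comes from Adian's construction of central extensions of $B(m,n)$; see \cite[Ch.~VII, \S1]{A} and \cite[\S3]{AA}.

\begin{lem}\label{closed}
In a sequence of real reversals of rank $\alpha$ that begins and ends with the same word, every kernel is reversed an even number of times.
\end{lem}
\begin{proof}
Let $W$ be this word. By Lemma~\ref{kernels}(1), the map $f_\alpha(\,\cdot\,;W,W)$ is an order-preserving bijection of a finite linearly ordered set onto itself, so it is the identity. Every kernel is thus related to its image, and Lemma~\ref{kernels}(2) gives the claim.
\end{proof}

\begin{lem}\label{parity}
Let $\varphi$ be a permutation of $x_1,\dots,x_m$ of odd order. If $W\in\mathcal R_\alpha$ and $W\eqv{\alpha}\varphi(W)$, then $W\equiv\varphi(W)$.
\end{lem}
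\begin{proof}
We use induction on $\alpha$. For $\alpha=0$ the hypothesis is the conclusion. Let $\alpha\ge1$. Since $W\in\mathcal R_{\alpha-1}$, it suffices to show that $W\eqv{\alpha-1}\varphi(W)$.

Suppose that this fails. By Lemma~\ref{simple}, there is a nonempty simple sequence $\Sigma$ of real reversals of rank $\alpha$ from $W$ to $\varphi(W)$. Choose $j$ such that $\Sigma$ reverses the $j$th kernel exactly once. By Lemma~\ref{sym}, for each $i$ the sequence $\varphi^i(\Sigma)$ consists of real reversals of rank $\alpha$, leads from $\varphi^i(W)$ to $\varphi^{i+1}(W)$, and reverses the $j$th kernel exactly once.

Let $d$ be the order of $\varphi$. The concatenation of $\Sigma,\varphi(\Sigma),\dots,\varphi^{d-1}(\Sigma)$ leads from $W$ to $\varphi^d(W)\equiv W$ and reverses the $j$th kernel exactly $d$ times. As $d$ is odd, this contradicts Lemma~\ref{closed}.
\end{proof}

\begin{lem}\label{letters}
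Let $W\in\mathcal A$ represent $g\in B(m,n)$, and let $\varphi$ be a permutation of $x_1,\dots,x_m$ of odd order with $\varphi(g)=g$. Then $\varphi$ fixes every letter of $W$.
\end{lem}
\begin{proof}
The word $\varphi(W)$ lies in $\mathcal A$ by Lemma~\ref{sym}, and it also represents $g$. By Lemma~\ref{rep}, $W\eqv{\alpha}\varphi(W)$ for some $\alpha$. Lemma~\ref{parity} now gives $W\equiv\varphi(W)$.
\end{proof}

\begin{remark}
Oddness of the order is essential. The transposition of $x_1$ and $x_2$ interchanges the words $(x_1x_2^{-1})^{(n-1)/2}x_1$ and $(x_2x_1^{-1})^{(n-1)/2}x_2$. These are the two sides of the relator $(x_1x_2^{-1})^n$, and they represent the fixed point found in \cite{AtAs}.
\end{remark}

\section{Construction of the approximating groups}\label{s4}

We now turn to large periods of either parity. We use Coulon's version \cite{C14,C18} of the method of T.~Delzant and M.~Gromov \cite{DG}.

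Distances are written $|x-y|$, and $\gro{x}{y}{t}=\frac12(|x-t|+|y-t|-|x-y|)$. A length space $X$ is $\delta$-hyperbolic if, for all $x,y,z,t\in X$,
\begin{equation}\label{four}
|x-y|+|z-t|\le\max\{|x-z|+|y-t|,\ |x-t|+|y-z|\}+2\delta.
\end{equation}
The Gromov product extends to the boundary $\partial X$ and is preserved by isometries. For $x,t\in X$ and $\xi,\eta\in\partial X$ one has \cite[\S2.1]{C18}
\begin{equation}\label{bdry}
\min\{\gro{x}{\xi}{t},\gro{x}{\eta}{t}\}\le\gro{\xi}{\eta}{t}+\delta,
\qquad
\limsup_{z\to\xi}\gro{x}{z}{t}\le\gro{x}{\xi}{t}+\delta.
\end{equation}

A loxodromic isometry $h$ has two fixed points $h^-,h^+\in\partial X$. Its \emph{cylinder} $Y_h$ is a neighbourhood, of prescribed radius, of the union of all local quasi-geodesics with prescribed constants that join $h^-$ to $h^+$. The set $Y_h$ and the pair $\{h^-,h^+\}$ determine each other. Write $|\cdot|_{Y_h}$ for the induced length metric on $Y_h$. There is an absolute constant $c$ such that
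\begin{equation}\label{cyl}
\gro{h^-}{h^+}{y}\le c\delta,\qquad |y-y'|_{Y_h}\le|y-y'|+c\delta\qquad(y,y'\in Y_h).
\end{equation}

The \emph{cone} of radius $\rho$ over a cylinder $Y$ is $Y\times[0,\rho]$ with $Y\times\{0\}$ collapsed to an \emph{apex}. Its metric is given by the hyperbolic law of cosines, with angle $\min\{\pi,|y-y'|_Y/\sinh\rho\}$. In particular,
\begin{equation}\label{cone}
|(y,s)-(y',s)|\le|y-y'|_Y\qquad(0\le s\le\rho).
\end{equation}
The \emph{cone-off} $\dot X$ over a family of cylinders is obtained by attaching to $X$ one such cone along each cylinder. It carries the largest metric for which the inclusions of $X$ and of the cones are $1$-Lipschitz. Distinct apices are at distance at least $2\rho$, and the open ball of radius $\rho$ about an apex lies in its cone and misses $X$. These facts can be found in \cite{C14}.

Fix positive numbers $\delta_1,\rho,L,\varepsilon$. Let $G_0=F_m$ act freely and cocompactly on a simplicial tree $X_0$ whose edges have equal length. Given a group $G_i$ acting on a space $X_i$, define:
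\begin{itemize}
\item $P_i$, the set of all primitive loxodromic elements of $G_i$ with translation length at most $L\delta_1$ on $X_i$ (an element is primitive if it generates the translation part of its maximal elementary subgroup modulo the finite part);
\item $K_i$, the normal subgroup of $G_i$ generated by $\{h^n\mid h\in P_i\}$;
\item $\dot X_i$, the cone-off of radius $\rho$ of the rescaled space $\varepsilon X_i$ over the cylinders $Y_h$, $h\in P_i$;
\item $G_{i+1}=G_i/K_i$ and $X_{i+1}=\dot X_i/K_i$, with the quotient metric.
\end{itemize}

\begin{lem}[{cf. \cite[\S7]{C14} for odd $n$; \cite[Theorem~4.8 and \S5]{C18} for even $n$}]\label{coulon}
There is an absolute constant $n_0$ such that, for every $n\ge n_0$ that is odd or divisible by $128$, the numbers $\delta_1,\rho,L,\varepsilon$ and the edge length can be chosen with
\begin{equation}\label{param}
\rho\ge50\delta_1,\qquad(3c+6)\varepsilon\le1,
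\end{equation}
so that the following holds for every $m\ge2$ and every tree $X_0$ as above.
\begin{enumerate}
\item Each $X_i$ is a $\delta_1$-hyperbolic length space.
\item If $z\in\dot X_i$ is at distance at least $s$ from every apex, then $|uz-z|\ge\min\{2s,\rho/5\}$ for all $u\in K_i\setminus\{1\}$.
\item The direct limit of $G_0\to G_1\to G_2\to\cdots$ is $B(m,n)$.
\end{enumerate}
\end{lem}

Items (1) and (2) are conclusions of the small cancellation theorem that is applied at each step; for (2) in this form see also \cite[Theorem~4.12(v)]{CSW}. The inequalities \eqref{param} are no restriction: the theorem allows any sufficiently large $\rho$, and the rescaling factor $\varepsilon$ tends to $0$ as $n_0$ grows. The critical period depends on the initial action only through the hyperbolicity constant, the injectivity radius, the invariants $A$ and $\nu$ of \cite{C18}, and the types of the elementary subgroups. The same values and bounds serve for all free actions on trees with a given edge length, which is why $n_0$ depends neither on $m$ nor on $X_0$.

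\begin{lem}\label{equiv}
Let $Q$ be a finite subgroup of $\Aut(F_m)$. The tree $X_0$ can be chosen so that, for every $i$:
\begin{enumerate}
\item the action of $Q$ on $F_m$ descends to $G_i$;
\item $Q$ acts by isometries on $X_i$ and on $\dot X_i$, permuting the cones, and $\varphi(gz)=\varphi(g)\varphi(z)$ for $\varphi\in Q$, $g\in G_i$ and every point $z$;
\item $Q$ fixes a point $o_i\in X_i$.
\end{enumerate}
Moreover, the projection $\dot X_i\to X_{i+1}$ is $Q$-equivariant and sends $o_i$ to $o_{i+1}$.
\end{lem}
\begin{proof}
The group $F_m\rtimes Q$ is finitely generated and virtually free. By \cite{KPS}, it acts cocompactly and without inversions on a tree $X_0$ with finite vertex stabilizers. The torsion-free subgroup $F_m$ acts freely, and the finite subgroup $Q$ fixes a vertex $o_0$.

Suppose that the actions on $G_i$ and $X_i$ have been defined. The set $P_i$ is defined in terms of the action of $G_i$ on $X_i$ alone, so it is $Q$-invariant. Hence $K_i$ is $Q$-invariant, and $\varphi(Y_h)=Y_{\varphi(h)}$ for $h\in P_i$. The rule $\varphi(y,s)=(\varphi(y),s)$ extends the action of $Q$ to an isometric action on $\dot X_i$. This action normalizes $K_i$, so it descends to $X_{i+1}$. Take $o_{i+1}$ to be the image of $o_i$.
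\end{proof}

\section{Lifting fixed points}\label{s5}

In this section $n$ is as in Lemma~\ref{coulon}, the finite group $Q\le\Aut(F_m)$ is generated by elements of odd order, and $X_0$ is chosen as in Lemma~\ref{equiv}. Lifting configurations from $X_{i+1}$ to $\dot X_i$ away from the apices is a standard tool of this theory \cite{DG,C16,C18}. The point here is that, for isometries of odd order, the lifting can be continued through the cones.

\begin{lem}\label{hyp}
Let $\varphi$ be an isometry of a $\delta$-hyperbolic space $X$ that fixes a point $o\in X$, and let $y\in X$.
\begin{enumerate}
\item If $\varphi$ fixes $o'\in X$, then $|\varphi(y)-y|\le2\gro{o}{o'}{y}+2\delta$.
\item If $\varphi$ fixes $\xi,\eta\in\partial X$, then $|\varphi(y)-y|\le2\gro{\xi}{\eta}{y}+6\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $y'=\varphi(y)$, so that $|o-y|=|o-y'|$. For any $z\in X$, inequality \eqref{four} for the pairs $(y,y')$ and $(o,z)$ gives
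\begin{equation}\label{star}
|y-y'|\le2\max\{\gro{o}{z}{y},\gro{o}{z}{y'}\}+2\delta.
\end{equation}
For (1), take $z=o'$; the two Gromov products are then equal.

For (2), by \eqref{bdry} we may assume that $\gro{o}{\xi}{y}\le\gro{\xi}{\eta}{y}+\delta$. Since $\varphi$ fixes $o$ and $\xi$, we have $\gro{o}{\xi}{y'}=\gro{o}{\xi}{y}$. Let $z\to\xi$ in \eqref{star} and use the second inequality in \eqref{bdry}.
\end{proof}

\begin{lem}\label{apex}
If $\varphi\in Q$ has odd order and fixes an apex $v$ of $\dot X_i$, then $\varphi$ moves every point of the cone with apex $v$ by at most $\delta_1$.
\end{lem}
\begin{proof}
Let $Y_h$ be the base of the cone. Then $\varphi$ preserves $Y_h$, and so it permutes $h^-$ and $h^+$. Having odd order, it fixes both. It also fixes $o_i$.

The space $\varepsilon X_i$ is $\delta$-hyperbolic with $\delta=\varepsilon\delta_1$. By Lemma~\ref{hyp}(2), \eqref{cyl} and \eqref{param},
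$$|\varphi(y)-y|_{Y_h}\le(2c+6)\delta+c\delta\le\delta_1\qquad(y\in Y_h).$$
The claim follows from \eqref{cone}, because the inclusion of the cone in $\dot X_i$ is $1$-Lipschitz.
\end{proof}

\begin{lem}\label{step}
The natural map $\Fix_{G_i}(Q)\to\Fix_{G_{i+1}}(Q)$ is surjective for every $i$.
\end{lem}
\begin{proof}
Let $\bar g\in\Fix_{G_{i+1}}(Q)$, and write $o=o_i$ and $\bar o=o_{i+1}$. Both $\bar o$ and $\bar g\bar o$ are fixed by $Q$. Join them in $X_{i+1}$ by a path of length at most $|\bar o-\bar g\bar o|+\delta_1$. Every point $\bar z$ on this path satisfies $2\gro{\bar o}{\bar g\bar o}{\bar z}\le\delta_1$. By Lemma~\ref{hyp}(1),
\begin{equation}\label{down}
|\varphi(\bar z)-\bar z|\le3\delta_1\qquad(\varphi\in Q).
\end{equation}

Choose points $\bar o=\bar z_0,\bar z_1,\dots,\bar z_l=\bar g\bar o$ on the path with $|\bar z_j-\bar z_{j+1}|<\delta_1$. By the definition of the quotient metric, they have preimages $o=z_0,z_1,\dots,z_l$ in $\dot X_i$ with $|z_j-z_{j+1}|<\delta_1$. Let $\varphi\in Q$ have odd order. We prove by induction on $j$ that
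\begin{equation}\label{up}
|\varphi(z_j)-z_j|<4\delta_1.
\end{equation}
This is clear for $j=0$. Assume it for some $j<l$, and put $z=z_{j+1}$. The triangle inequality gives $|\varphi(z)-z|<6\delta_1$.

\textit{Case 1: $z$ is at distance at least $\rho/10$ from every apex.} By \eqref{down}, there is $u\in K_i$ with $|\varphi(z)-uz|<4\delta_1$. Then $|uz-z|<10\delta_1\le\rho/5$, so $u=1$ by Lemma~\ref{coulon}(2). Hence $|\varphi(z)-z|<4\delta_1$.

\textit{Case 2: $|z-v|<\rho/10$ for some apex $v$.} Then $|\varphi(v)-v|<\rho/5+6\delta_1<2\rho$. As $\varphi(v)$ is also an apex, $\varphi(v)=v$. The point $z$ lies in the cone with apex $v$, so $|\varphi(z)-z|\le\delta_1$ by Lemma~\ref{apex}.

This proves \eqref{up}. Since $z_l$ is a preimage of $\bar g\bar o$, we have $z_l=go$ for some preimage $g\in G_i$ of $\bar g$. We choose $g$ once, independently of $\varphi$. The element $u=\varphi(g)g^{-1}$ lies in $K_i$, and $uz_l=\varphi(g)o=\varphi(z_l)$. Thus $|uz_l-z_l|<4\delta_1<\rho/5$. The point $z_l$ lies in $X_i$, so it is at distance at least $\rho$ from every apex, and Lemma~\ref{coulon}(2) gives $u=1$.

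Therefore $g$ is fixed by every element of odd order in $Q$, and these elements generate $Q$.
\end{proof}

\section{Fixed points of $2$-groups}\label{s6}

The following lemma is elementary. The proof of item (2) iterates the familiar square root construction that is used in \cite{AtAs} for a single involution.

\begin{lem}\label{two}
Let a finite $2$-group $T$ act on a periodic group $H$.
\begin{enumerate}
\item If $H$ contains an involution, then $T$ fixes an involution.
\item If $H$ contains no involutions and $N$ is a $T$-invariant subgroup, then every $T$-invariant coset $gN$ contains a fixed point of $T$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $|T|$, the case $|T|=1$ being trivial. Let $\sigma$ be a central element of order $2$ in $T$. The group $T/\langle\sigma\rangle$ acts on $H'=\Fix_H(\sigma)$.

(1) Let $t\in H$ be an involution. The subgroup $\langle t,\sigma(t)\rangle$ is $\sigma$-invariant, and it is finite because $t\sigma(t)$ has finite order. Its order is even, so it contains an odd number of involutions, and $\sigma$ fixes one of them. Thus $H'$ contains an involution, and the induction hypothesis applies to $H'$.

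(2) The element $w=g^{-1}\sigma(g)$ lies in $N$, and $\sigma(w)=w^{-1}$. Since $w$ has odd order, there is $e\in\langle w\rangle$ with $e^2=w$. Then $\sigma(ge)=gwe^{-1}=ge$. Consequently $gN\cap H'=ge\,(N\cap H')$ is a $T$-invariant coset of the $T$-invariant subgroup $N\cap H'$ of $H'$. By the induction hypothesis, it contains a fixed point of $T$.
\end{proof}

\section{Proof of Theorem~\ref{lift}}\label{s7}

\begin{proof}[Proof of Theorem~\ref{lift}]
Take $n_0$ from Lemma~\ref{coulon} and $X_0$ from Lemma~\ref{equiv}. Let $W\in F_m$ represent a fixed point of $Q$ in $B(m,n)$. By Lemma~\ref{coulon}(3), the finitely many equalities $\varphi(W)=W$, $\varphi\in Q$, already hold in some $G_i$. Applying Lemma~\ref{step} $i$ times, we obtain an element of $\Fix_{F_m}(Q)$ with the same image in $B(m,n)$ as $W$. This proves surjectivity.

By \cite{DS}, the subgroup $E=\Fix_{F_m}(Q)$ is a free factor of $F_m$, and hence a retract. A retraction maps $F_m^n$ into $E^n$, so $E\cap F_m^n=E^n$. The image of $E$ in $B(m,n)$ is therefore $E/E^n\cong B(r,n)$.
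\end{proof}

\section{Proof of Theorem~\ref{perm}}\label{s8}

\begin{proof}[Proof of Theorem~\ref{perm}]
(1) The subgroup $\langle S\rangle$ is fixed by $Q_0$. It is isomorphic to $B(|S|,n)$, as the retraction that kills the other generators shows. Conversely, let $g\in\Fix_B(Q_0)$.

If $n\ge665$ is odd, represent $g$ by a word $W\in\mathcal A$. By Lemma~\ref{letters}, every element of odd order in $Q$ fixes every letter of $W$. Hence $g\in\langle S\rangle$.

If $n\ge n_0$ is divisible by $128$, then by Theorem~\ref{lift} the element $g$ is represented by a freely reduced word that is fixed by $Q_0$ in $F_m$. All letters of this word are fixed by $Q_0$, so again $g\in\langle S\rangle$.

(2) If $S$ is empty, then $\Fix_B(Q)\le\Fix_B(Q_0)=\{1\}$ by (1). Let $S$ be nonempty. The subgroup $Q_0$ is normal in $Q$ and contains all elements of odd order, so $T=Q/Q_0$ is a $2$-group. It permutes $S$ and acts on $H=\langle S\rangle$. We have $H/[H,H]\cong(\mathbb Z/n\mathbb Z)^{|S|}$.

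If $n$ is even, then $x^{n/2}$ is an involution for $x\in S$, and $T$ fixes an involution by Lemma~\ref{two}(1). If $n$ is odd, the coset $\bigl(\prod_{x\in S}x\bigr)[H,H]$ is $T$-invariant and does not contain $1$. It contains a fixed point by Lemma~\ref{two}(2).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s9}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $m=2^kd$ with $d$ odd, and apply Theorem~\ref{perm} to $Q=\langle\gamma_m\rangle$. The group $Q_0$ is generated by $\gamma_m^{2^k}$, and all its orbits on the free generators have length $d$. Thus $S$ is nonempty exactly when $d=1$, and Theorem~\ref{perm}(2) completes the proof.
\end{proof}

\begin{remark}\label{limits}
The fixed points for $m$ a power of $2$ exist for every $n\ge2$, since their construction used only Lemma~\ref{two}.

Regularity, in contrast, requires a restriction on $n$. Suppose that $m$ is prime, $n\ge2$, and $B=B(m,n)$ is finite. If $m$ divides $|B|$, then counting orbits shows that $\gamma_m$ has a nontrivial fixed point. Otherwise the invariant coset $x_1\cdots x_m[B,B]$ has size coprime to $m$, and so it contains one. Hence, for prime $m$, any proof that $\gamma_m$ is regular also proves that $B(m,n)$ is infinite.

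Theorem~\ref{main} does not cover all periods for which infiniteness is known. For odd periods, the bound $665$ has been lowered to $557$ in \cite{ART}, and further reductions are presented in \cite{MMS,MM}. The canonical forms used in those papers break ties by means of an ordering of the letters, so the analogue of Lemma~\ref{sym} is not available for them as they stand. We leave open the regularity of $\gamma_m$ for odd $n<665$, and for the even periods outside item (2) of Theorem~\ref{main}. The constant $n_0$ is not made explicit.
\end{remark}

\end{document}
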